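\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\ur}{\operatorname{ur}}
\newcommand{\pf}{\noindent Proof: }

\title{Curves without abelian points in every possible genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any number field $K$, we show that there is a curve of genus $g$ without points over the maximal abelian extension $K^{\ab}$ if and only if $g \neq 0, 2$. The case $g=3$ answers a question of Clark. We also give: (i) an explicit plane quartic over $\Q$ without metabelian points, (ii) torsors without $K^{\ab}$-points under every nonzero abelian variety, (iii) curves over $\Q$ without $K^{\ab}$-points in all but finitely many genera, and (iv) for every $p$-adic field and every $n$, a determination up to finitely many exceptions of the genera of curves without $n$-step solvable points. An appendix settles the genus $3$ question over all $p$-adic fields.
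\end{abstract}

\maketitle

\noindent Convention: Curves and varieties are smooth, projective and geometrically connected. For a field $K$ we write $G_K$ for the absolute Galois group, and put $K^{(1)} = K^{\ab}$ and $K^{(n+1)} = (K^{(n)})^{\ab}$. Thus $K^{(n)}$ is the fixed field of the $n$th closed derived subgroup $G_K^{(n)}$.

\section{Introduction}

\noindent A point of a variety over $K$ is \emph{abelian} if it is defined over $K^{\ab}$, and \emph{metabelian} if it is defined over $K^{(2)}$. Varieties over $\Q$ without abelian points were first shown to exist by Frey \cite{Frey}. Clark \cite{Clark} constructed such curves over $\Q$ in genus $1$ and in every genus $g \geq 4$. For each number field $K$ he also found a genus one curve over $\Q$ without $K^{\ab}$-points. Curves of genus $0$ and $2$ have points of degree at most two, so over $\Q$ only genus $3$ remained. Clark asked about this case, over $\Q$ and over $\Q_2$ \cite[Question 5]{Clark}. We begin with the answer.

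\begin{thm}\label{QUARTIC}
Let
\[N = x^4+6x^2yz+4x^2z^2-2xy^3-8xy^2z+4xz^3+2y^4-4yz^3+4z^4.\]
An integral quartic form congruent to $N$ modulo $8$ has no nontrivial zero over $\Q_2^{(2)}$. In particular, the genus $3$ curve
\begin{equation}\label{EX}
9N(x,y,z) = 8(x^4+y^4+z^4)
\end{equation}
has no metabelian point over $\Q_2$ or over $\Q$.
\end{thm}

\pf We have $N = \prod_i (x+y\alpha_i+z\alpha_i^2)$, where $\alpha_1,\ldots,\alpha_4$ are the roots of $f = t^4+2t+2$. Normalize $\ord(2)=1$, so that $\ord(\alpha_i)=1/4$. The Newton polygon of
\[f(\alpha_i+t)/t = t^3+4\alpha_i t^2+6\alpha_i^2t+(4\alpha_i^3+2)\]
shows that $\ord(\alpha_i-\alpha_j)=1/3$ for $i \neq j$. So the Galois group of $f$ over $\Q_2$ has order divisible by $12$. The discriminant $16 \cdot 101$ is not a square in $\Q_2$, so the group is $S_4$. The second derived subgroup of $S_4$ is transitive, and hence $f$ is irreducible over $F=\Q_2^{(2)}$.

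Let $x,y,z \in F$ have minimal valuation $0$. The four numbers $x+y\alpha_i+z\alpha_i^2$ are conjugate over $F$, so they have a common valuation $s$. Lagrange interpolation at $\alpha_1,\alpha_2,\alpha_3$ shows that $x,y,z$ have valuation at least $s-2/3$. Thus $\ord N(x,y,z) = 4s \leq 8/3 < 3$, which proves the first assertion. The curve (\ref{EX}) is smooth because it reduces modulo $3$ to the Fermat quartic. \qed
\medskip

The exponent $2$ is optimal. A canonical divisor on a genus $3$ curve has degree $4$, and $S_4$ has derived length $3$, so there is always a point over $K^{(3)}$.

Our main result is the complete classification over an arbitrary number field.

\begin{thm}\label{MAIN}
Let $K$ be a number field. \\
a) There is a curve $C_{/K}$ of genus $g$ with $C(K^{\ab})=\emptyset$ if and only if $g \neq 0,2$. \\
b) There is a plane curve $C_{/K}$ of degree $d$ with $C(K^{\ab})=\emptyset$ if and only if $d \geq 3$.
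\end{thm}

Clark's Conjecture 12 predicts that, for every number field $K$, curves without $K^{\ab}$-points can be found (a) among the torsors of any given elliptic curve over $K$, (b) among the plane curves over $\Q$ of any degree $d \geq 3$, and (c) among the curves over $\Q$ of any genus $g \geq 4$. We prove a stronger form of (a).

\begin{thm}\label{TORSOR}
Let $k \subset K$ be number fields and $A_{/k}$ a nonzero abelian variety. Infinitely many classes in $H^1(k,A)$ are represented by torsors without $K^{\ab}$-points.
\end{thm}

Theorem \ref{MAIN} gives (b) and (c) with curves defined over $K$. For curves defined over $\Q$ we prove them with finitely many exceptions for each $K$. Let $w_K$ be the number of roots of unity in $K$.

\begin{thm}\label{OVERQ}
Let $K$ be a number field. \\
a) If $g-1 \nmid w_K$, there is a curve $C_{/\Q}$ of genus $g$ with $C(K^{\ab})=\emptyset$. \\
b) The same holds for all $g \geq 3\ell_1\ell_2$, where $\ell_1 \neq \ell_2$ are any primes not dividing $w_K$. \\
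c) If $d \nmid 2w_K$, there is a plane curve $C_{/\Q}$ of degree $d$ with $C(K^{\ab})=\emptyset$.
\end{thm}

In particular (c) of the conjecture holds in full when $w_K=2$. We do not prove (b) and (c) for all $K$. In \S 4.1 we show that doing so would require counterexamples to the Hasse principle over $K^{\ab}$.

Theorem \ref{QUARTIC} suggests replacing $K^{\ab}$ by $K^{(n)}$. Locally, the answer is governed by a congruence on the genus.

\begin{thm}\label{SOLV}
Let $k$ be a finite extension of $\Q_p$ and let $n \geq 1$. \\
a) If $n \geq 2$ and a curve $C_{/k}$ of genus $g$ has $C(k^{(n)})=\emptyset$, then $g \geq 3$ and $g \equiv 1 \pmod{p^{n-1}}$. \\
b) For every sufficiently large $g \equiv 1 \pmod{p^{n-1}}$ there is a curve $C_{/\Q}$ of genus $g$ with $C(k^{(n)})=\emptyset$.
\end{thm}

So for a number field $K$, the set of genera of curves lacking $K_v^{(n)}$-points at some place $v$ has density $1$ if $n \leq 2$, and density exactly $1-1/\zeta(n-1)$ if $n \geq 3$. Part a) also shows that genus one curves over $p$-adic fields have metabelian points, a question left open in \cite[\S 4.6]{Clark}.

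The outline of our argument is Clark's: find a local obstruction, realize it globally, and raise the genus by double covers (a device he credits to Poonen). His obstructions over number fields come from tame ramification, and they disappear when $K$ has enough roots of unity. In \S 2 we add obstructions coming from wild ramification. The use of norm forms follows the appendix of \cite{Clark}, which treats $\Q((t))$. There, as in P\'al's work \cite{Pal}, the nonabelian Galois action takes place on the residue field, which is impossible over a $p$-adic field.

In \S 3 we globalize. For genus one curves we must control the index. We do this with O'Neil's obstruction map \cite{ONeil} and reciprocity, in the tradition of \cite{Crelle} and \cite{CS}. Antieau, Auel and Scavia \cite[Theorems 1.3 and 1.4]{AAS} have recently proved local-global and weak approximation theorems for elliptic normal curves. These are close to our Proposition \ref{GLOBAL}, for which we give a direct proof.

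\section{Local fields}

\noindent In this section $k$ is a finite extension of $\Q_p$, with uniformizer $\pi$ and residue field $\F_q$. We use two standard facts. By local class field theory, the ramification index of a finite abelian extension of $k$ divides $(q-1)p^a$ for some $a$. Also, the tame quotient of $G_k$ is metabelian, so $G_k^{(2)}$ lies in the wild inertia group $P$, which is a pro-$p$ group.

\subsection{Norm forms}
Let $F/k$ be algebraic, and let $\|\cdot\|$ denote the maximum norm. Call a form $\Phi$ over $k$ of degree $d$ \emph{$F$-definite} if, for some $c>0$, we have $|\Phi(x)| \geq c\|x\|^d$ for all vectors $x$ over $F$. For a form of bidegree $(d,e)$ we require $|\Phi(x,y)| \geq c\|x\|^d\|y\|^e$.

Products of $F$-definite forms are $F$-definite. So are all forms of the same degree sufficiently close to an $F$-definite form. Smoothness is a nonempty Zariski open condition on the coefficients. Hence \emph{an $F$-definite form yields a smooth hypersurface of the same degree or bidegree, without $F$-points, defined over any prescribed dense subfield of $k$}.

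\begin{lemma}\label{NORM}
Let $f \in k[t]$ be monic and separable, and suppose that all its irreducible factors over $F$ have degree greater than $s$. Then
\[N_f(x_0,\ldots,x_s) = \prod_{f(\alpha)=0}(x_0+x_1\alpha+\cdots+x_s\alpha^s)\]
is $F$-definite.
\end{lemma}

\pf Each root $\alpha$ has $s+1$ distinct conjugates over $F$. For $x \in F^{s+1}$, the corresponding factors of $N_f(x)$ have the same absolute value. Inverting a Vandermonde matrix gives $|\sum x_i\alpha^i| \geq c_\alpha\|x\|$, with $c_\alpha>0$ independent of $x$. Now multiply over $\alpha$. \qed

\begin{lemma}\label{POLY}
a) If $p \nmid m$, every irreducible factor of $t^m-\pi$ over $k^{\ab}$ has degree at least $m/\gcd(m,q-1)$. \\
b) If $m \geq 3$ is a power of $p$, then $f=t^m+\pi t+\pi$ is irreducible over $k^{\ab}$.
\end{lemma}

\pf Normalize $\ord(\pi)=1$. Part a) holds because the value group of $k^{\ab}$ lies in $\frac{1}{q-1}\Z[1/p]$.

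For b), $f$ is Eisenstein; let $\alpha$ be a root. The monic polynomial $f(\alpha+t)/t$ has constant term $m\alpha^{m-1}+\pi$, of valuation $1$. Its intermediate coefficients $\binom{m}{i}\alpha^{m-i}$ have valuation greater than $1$. So its roots have valuation $1/(m-1)$. As $k(\alpha)$ has value group $\frac1m\Z$, this polynomial is irreducible over $k(\alpha)$. The Galois group of $f$ is therefore doubly transitive, and in particular nonabelian. Its commutator subgroup is a nontrivial normal subgroup, hence transitive. \qed

\subsection{Principal homogeneous spaces}
The tame obstruction is due to Clark \cite[Proposition 7 and Lemma 8]{Clark}.

\begin{lemma}\label{TAME}
Let $A_{/k}$ be an abelian variety with good reduction. Suppose that $p \nmid m$, that $m \nmid q-1$, and that $A^\vee(k)$ has a point of order $m$. Then $H^1(k,A)$ has elements of order $m$, and none of them is split by $k^{\ab}$.
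\end{lemma}

\pf By Tate duality, $H^1(k,A)[m]$ is dual to $A^\vee(k)/m$, which is isomorphic to $A^\vee(k)[m]$. By Lang--Tate \cite{LT}, a finite extension splitting a class of order $m$ has ramification index divisible by $m$. Such an extension is not abelian. \qed
\medskip

The wild obstruction needs no hypothesis on roots of unity.

\begin{prop}\label{WILD}
Let $m \geq 3$ be a power of $p$. For all $(a,b)$ in a nonempty open subset of $k^2$, the elliptic curve $E: y^2=x^3+ax+b$ has a class $\eta \in H^1(k,E)[m]$ which is not split by $k^{\ab}$.
\end{prop}

\pf Fix a quadratic extension $M/k$, with character $\psi$. The compact group $M^\times/k^\times$ is the product of a finite group and $\Z_p^{[k:\Q_p]}$, so it has a quotient $\Z/m$. Let $L/M$ be the corresponding cyclic extension. Conjugation acts on $M^\times/k^\times$ by inversion, so $L/k$ is Galois. The square of an element of $\Gal(L/k)$ outside $\Gal(L/M)$ is its transfer, which is trivial since it comes from $k^\times$. Thus $\Gal(L/k)=\Z/m \rtimes \{\pm1\}$ is dihedral. Its first coordinate is a cocycle $c: G_k \ra \Z/m \otimes \psi$. The restriction of $c$ to $G_k^{(1)}$ is a homomorphism with image $2\Z/m\Z \neq 0$.

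Let $E$ be the twist by $\psi$ of a Tate curve whose parameter is an $m$th power $Q^m$, with $Q \in k^\times$. This is a nonempty open condition on $(a,b)$. We have $E(\bar k)=(\bar k^\times/Q^{m\Z}) \otimes \psi$, and there are equivariant maps
\[\Z/m \otimes \psi \longrightarrow E(\bar k) \longrightarrow \Q/\Z \otimes \psi, \qquad 1 \mapsto Q, \qquad x \mapsto \frac{\ord(x)}{m \ord(Q)}.\]
Their composite is injective. Let $\eta$ be the image of $c$ in $H^1(k,E)$. Since $\psi$ is trivial over $k^{\ab}$, the image of $\eta$ in $H^1(k^{\ab},\Q/\Z)=\Hom(G_k^{(1)},\Q/\Z)$ is nonzero. \qed

\subsection{The proof of Theorem \ref{SOLV}a)}
The cases $g=0,2$ are clear.

Let $g=1$, with Jacobian $E$, and put $F=k^{(2)}$. As $G_F$ is pro-$p$, we need only show that every class in $H^1(k,E)[p^\infty]$ dies over $F$. Lift such a class to $\xi \in H^1(k,E[p^\infty])$. Let $D=E[p^\infty]/B$ be the largest quotient of $E[p^\infty]$ on which inertia acts through a finite group. Since $\mu_{p^\infty} \subset F$, the field $F$ is deeply ramified. By Coates--Greenberg \cite[Proposition 4.3]{CG}, the image of $H^1(F,B)$ in $H^1(F,E[p^\infty])$ is then the image of the Kummer map, so it dies in $H^1(F,E)$.

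By the Weil pairing, $D$ is $0$ or $\Q_p/\Z_p$, so $G_k^{(1)}$ acts trivially on $D$. The image of $\xi$ in $H^1(k^{\ab},D)$ is thus a homomorphism, and it vanishes on $G_k^{(2)}$. So $\xi|_F$ comes from $H^1(F,B)$, as required.

Let $g \geq 3$. Take a regular proper model of $C$ over the integers of the maximal unramified extension $k^{\ur}$, with special fiber $\sum m_iC_i$ and canonical class $\mathcal K$. For each $i$, the curve $C$ has a closed point of degree $m_i$ over $k^{\ur}$ \cite[\S 9.1, Corollary 9]{BLR}; see \cite{CV} for much finer results of this kind. Write $m_i=p^am'$ with $p \nmid m'$. As $P$ is normal in $G_{k^{\ur}}$, its orbits on the $m_i$ geometric points have a common size, which divides $p^a$. A transitive $p$-group of degree at most $p^a$ has derived length at most $a$. So these points are fixed by $P^{(a)} \supset G_k^{(a+2)}$, and $C(k^{(n)})=\emptyset$ forces $a \geq n-1$.

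The special fiber is therefore $p^{n-1}Y$ for a divisor $Y$ with $Y^2=0$. By adjunction $\mathcal K \cdot Y$ is even, and $2g-2=p^{n-1}\,\mathcal K \cdot Y$. \qed

\subsection{Small extensions of large derived length}
The converse rests on the following statement.

\begin{prop}\label{DEEP}
Let $n \geq 1$. For every sufficiently large prime $r$ there is an extension $L/\Q_p$ of degree $rp^{n-1}$ which does not embed in $k^{(n)}$.
\end{prop}

\pf Enlarge $k$ to be Galois over $\Q_p$, of degree $d$. Then $k^{(n)}/\Q_p$ is Galois, so it is enough to arrange $L \not\subset k^{(n)}$. Take $r \nmid 2pd(q-1)$ and put $T=\Q_p(p^{1/r})$. For $n=1$ we may take $L=T$, by comparing ramification indices. Assume $n \geq 2$.

The field $T_1=kT(\mu_r)$ is tame and Galois over $k$, so $G_k^{(2)} \subset G_{T_1} \subset G_T$. The group $\Gamma=\Gal(T_1/k)$ is the semidirect product of a group $\langle\tau\rangle$ of order $r$ by the cyclic group $\Gal(T_1/kT)$, which is nontrivial and acts faithfully. Hence $\tau$ lifts to some $\tilde\tau \in G_k^{(1)}$. Let
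\[V=\{\chi \in H^1(T,\Z/p) : \chi(G_k^{(2)})=0\}.\]

We claim that $\dim V \leq 2d+4$. Let $\chi \in V$, with restriction $\chi_1$ to $G_{T_1}$. For $h \in G_{T_1}$ we have $[\tilde\tau,[\tilde\tau,h]] \in G_k^{(2)}$, so $(\tau-1)^2\chi_1=0$. As $r \neq p$, this gives $\tau\chi_1=\chi_1$. Also $\chi_1$ is fixed by $\Gal(T_1/kT)$, and hence by $\Gamma$. The Sylow $p$-subgroups of $\Gamma$ are cyclic, so inflation-restriction gives
\[\dim H^1(T_1,\Z/p)^\Gamma \leq \dim H^1(k,\Z/p)+\dim H^2(\Gamma,\Z/p) \leq (d+2)+1.\]
The kernel of $\chi \mapsto \chi_1$ has dimension at most $d+1$, because $\Gal(T_1/T)$ can be generated by $d+1$ elements. This proves the claim.

Next, $G_T$ has a free pro-$p$ quotient $\Pi$ of rank at least $(r+1)/2$. Indeed, for odd $p$ we have $\mu_p \not\subset T$, and the maximal pro-$p$ quotient is free of rank $r+1$ by Shafarevich's theorem \cite[II.5.6]{SerreGC}. For $p=2$, as $r$ is odd, it has generators $x_1,\ldots,x_{r+2}$ and the single relation
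\[x_1^2x_2^4[x_2,x_3][x_4,x_5]\cdots[x_{r+1},x_{r+2}]=1\]
\cite[\S 4]{SerreD}. In this case we kill $x_1$ and the generators of even index.

For large $r$ we can therefore choose $\chi_1,\ldots,\chi_{n-1} \in \Hom(\Pi,\Z/p)$ linearly independent modulo $V$. Together they map $G_k^{(2)}$ onto $(\Z/p)^{n-1}$. Let $W$ be a Sylow $p$-subgroup of the symmetric group on $p^{n-1}$ letters. It is transitive, has derived length $n-1$, and has Frattini quotient $(\Z/p)^{n-1}$. Since $\Pi$ is free, the $\chi_i$ lift to a homomorphism $G_T \ra \Pi \ra W$. This maps $G_k^{(2)}$ onto the Frattini quotient, hence onto $W$. So it maps $G_k^{(n)}$ onto $W^{(n-2)} \neq 1$. A nontrivial normal subgroup of $W$ fixes no letter, so we may take for $L$ the extension of $T$ cut out by the stabilizer of a letter. \qed

\section{Number fields}

\noindent We use the Chebotarev density theorem in the following form. Any element of the Galois group of a finite Galois extension of $K$ is a Frobenius element at infinitely many primes $v$ with $K_v=\Q_p$. For such $v$ we have $K^{\ab} \hookrightarrow \Q_p^{\ab}$.

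We also recall Poitou--Tate duality \cite[Theorem 2.3.4]{MR}. Let $A$ be an abelian variety over a number field $k$, and fix $m$. For a finite set $S$ of finite places, let $\Sel^S(A) \subset H^1(k,A[m])$ be the finite group of classes that lie in the local Kummer image at every place outside $S$. Let $S'$ be another such set, disjoint from $S$. Then the image of
\begin{equation}\label{PT}
\Sel^{S \cup S'}(A) \longrightarrow \bigoplus_{u \in S}H^1(k_u,A[m]) \ \oplus \ \bigoplus_{u \in S'}H^1(k_u,A)[m]
\end{equation}
is the annihilator of $\Sel^S(A^\vee)$ under the sum of the local Tate pairings $\langle\ ,\ \rangle_u$.

\subsection{The proof of Theorem \ref{TORSOR}}
Put $B=A^\vee$ and $e=\dim B$. We first find a prime $\ell$ and an element $\sigma \in G_K$ which fixes a nonzero point of $B[\ell]$ and acts nontrivially on $\mu_\ell$.

We use a standard trace argument. Choose a prime $\lambda$ of $K$ of good reduction, split in $K(B[2e+1])$, with $K_\lambda=\Q_\ell$ and $\ell>4e^2$. The trace of Frobenius on the reduction $\tilde B$ is congruent to $2e$ modulo $2e+1$, so it is nonzero. Its absolute value is at most $2e\sqrt\ell<\ell$, so it is prime to $\ell$. Hence $\tilde B[\ell](\bar\F_\ell)$ is a nonzero quotient of $B[\ell]$ on which inertia at $\lambda$ acts trivially. Every element of this inertia group thus has the eigenvalue $1$ on $B[\ell]$, and we choose one that moves $\mu_\ell$.

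By Chebotarev there are infinitely many places $u$ of $k$ with $K \hookrightarrow k_u=\Q_p$ at which Lemma \ref{TAME} applies with $m=\ell$. Let $S'$ be a set of more than $\dim \Sel^\emptyset(B)$ of them, and take $S=\emptyset$. Then the image of (\ref{PT}) is nonzero. We obtain a class in $H^1(k,A)[\ell]$ which is locally trivial outside $S'$ and nontrivial at some $u \in S'$. It is not split by $k_u^{\ab}$, hence not by $K^{\ab}$. Disjoint sets $S'$ give distinct classes. \qed

\subsection{Curves of genus one}
Let $E$ be an elliptic curve. A class $\xi \in H^1(k,E[m])$ corresponds to a torsor under $E$ together with a Galois-invariant divisor class of degree $m$. There is an obstruction $\Delta(\xi) \in \Br(k)$, compatible with field extension, which vanishes exactly when this divisor class contains a $k$-rational divisor \cite{ONeil}. In particular $\Delta$ vanishes on the Kummer image. Over a $p$-adic field, period equals index for genus one curves \cite{Lichtenbaum}. So every element of $H^1(k_u,E)[m]$ has a lift $\xi_u \in H^1(k_u,E[m])$ with $\Delta(\xi_u)=0$. We call such a lift \emph{unobstructed}.

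\begin{prop}\label{GLOBAL}
Let $E$ be an elliptic curve over a number field $k$ such that the image of $G_k$ acting on $E[m]$ contains $\SL_2(\Z/m)$. Let $v$ be a finite place and $\eta_v \in H^1(k_v,E)[m]$. Then there is a torsor $Y_{/k}$ under $E$ which has class $\eta_v$ over $k_v$ and carries a $k$-rational divisor of degree $m$.
\end{prop}

\pf Write $M=E[m]=(\Z/m)^2$, $L=k(M)$ and $I=H^1(\Gal(L/k),M) \subset H^1(k,M)$. At a prime $u \nmid m$ of good reduction, the Kummer image is the unramified subgroup $H^1_{\ur}(k_u,M)$, and its dual is $H^1(k_u,E)[m]$. All auxiliary primes below are of this kind, distinct from one another and from $v$. Fix an unobstructed lift $\xi_v$ of $\eta_v$.

Choose primes $u_1,u_2$ with Frobenius elements
$\gamma_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\gamma_2=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ in $\Gal(L/k)$. Then $I$ injects into $H^1_{\ur}(k_{u_1},M) \oplus H^1_{\ur}(k_{u_2},M)$. Indeed, a cocycle $s$ in the kernel has $s(\gamma_1)=(y,0)$ and $s(\gamma_2)=(0,x)$ for some $x,y$. Subtracting the coboundary of $(x,y)$ makes it vanish on $\langle\gamma_1,\gamma_2\rangle=\SL_2(\Z/m)$. This normal subgroup has no nonzero invariants in $M$, so $s$ is trivial.

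Put $S=\{v,u_1,u_2\}$. Every character of $I$ extends to the sum of the two unramified groups. We may therefore choose unobstructed $\xi_{u_1},\xi_{u_2}$ such that
\[\varphi(s)=\sum_{u \in S}\langle\xi_u,s\rangle_u\]
vanishes on $I$. Then $\varphi$ defines a character of the image $\Sigma$ of $\Sel^S(E)$ in $\Hom(G_L,M)$.

Define $\lambda:M \ra \Q/\Z$ by $\lambda(x,y)=x/m$. For $0 \neq s \in \Sigma$, the group $s(G_L)$ is nonzero and stable under $\SL_2(\Z/m)$, so $\lambda \circ s \neq 0$. The characters $s \mapsto \lambda(s(h))$, for $h \in G_L$, thus form a group which separates the elements of $\Sigma$. So they are all the characters of $\Sigma$, and there is $h \in G_L$ with $\varphi(s)=\lambda(s(h))$ for every $s \in \Sigma$.

Choose a prime $u_3$ with Frobenius $h$ in the finite Galois extension of $k$ generated by $L$ and the fields cut out by $\Sigma$. Evaluation at Frobenius identifies $H^1_{\ur}(k_{u_3},M)$ with $M$. Let $\eta_3 \in H^1(k_{u_3},E)[m]$ correspond to the character $-\lambda$. Then $(\xi_v,\xi_{u_1},\xi_{u_2},\eta_3)$ annihilates $\Sel^S(E)$. By (\ref{PT}) with $S'=\{u_3\}$, it comes from some $\xi \in \Sel^{S \cup S'}(E)$. The class $\Delta(\xi) \in \Br(k)$ vanishes at every place other than $u_3$, so it is zero by reciprocity. The torsor attached to $\xi$ has the required properties. \qed
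\medskip

The family $y^2=x^3+ax+b$ has geometric monodromy $\SL_2(\Z/m)$ on $m$-torsion. So for a number field $K$, the image of $G_K$ contains $\SL_2(\Z/m)$ for all $(a,b) \in K^2$ outside a thin set. By Hilbert irreducibility \cite[Chapter 3]{SerreT}, such pairs are dense in $K_v^2$ for every $v$, and some of them lie in $\Q^2$.

\subsection{Curves of higher genus}
Part a) of the next lemma is a form of \cite[Proposition 11]{Clark}.

\begin{lemma}\label{COVER}
a) Let $Y$ be a curve of genus $\gamma$ over a number field, with a rational divisor $D$ of degree $e \geq \max(\gamma,1)$. Then $Y$ has a double cover of genus $2\gamma-1+e$. \\
b) Let $F/\Q_p$ be algebraic, and let $f_1,f_2 \in \Q_p[t]$ be monic separable polynomials of degrees $a_1,a_2>0$ with no root in $F$. For every $g \geq 3a_1a_2$ with $g \equiv 1 \pmod{\gcd(a_1,a_2)}$ there is a curve $C_{/\Q}$ of genus $g$ with $C(F)=\emptyset$.
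\end{lemma}

\pf a) The system $|2D|$ is base point free, so it contains a reduced rational divisor. The associated double cover is branched at $2e>0$ points, and Riemann--Hurwitz gives its genus.

b) By Lemma \ref{NORM} with $s=1$, the form $N_{f_1}(x_0,x_1)N_{f_2}(y_0,y_1)$ is $F$-definite. So there is a curve $Y \subset \PP^1 \times \PP^1$ over $\Q$, of bidegree $(a_1,a_2)$, with $Y(F)=\emptyset$. The two rulings show that $Y$ has rational divisors of every degree divisible by $\delta=\gcd(a_1,a_2)$. Its genus $\gamma=(a_1-1)(a_2-1)$ is $1$ modulo $\delta$. Apply a) with $e=(g-1)-2(\gamma-1)$. A cover of $Y$ has no $F$-points either. \qed

\subsection{The proof of Theorem \ref{MAIN}}
Necessity was noted in \S 1. Every integer $d \geq 3$ has a divisor $m$ which is $4$ or an odd prime. Given such an $m$, let $v$ be a place of $K$ dividing it, with uniformizer $\pi$, and put $f=t^m+\pi t+\pi$. By Lemmas \ref{NORM} and \ref{POLY}b), the ternary form $N_f^{d/m}$ is $K_v^{\ab}$-definite. So there is a plane curve of degree $d$ over $K$ without $K_v^{\ab}$-points. This proves b), and also a) for $g=1$ and $g=3$.

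For $g \geq 4$, choose $m$ and $v$ in the same way with $m \mid g-1$. Take $(a,b) \in K^2$ in the open subset of $K_v^2$ given by Proposition \ref{WILD}, with Galois image containing $\SL_2(\Z/m)$. Proposition \ref{GLOBAL} yields a genus one curve $Y_{/K}$ with $Y(K_v^{\ab})=\emptyset$ and with a rational divisor of degree $m$, hence one of degree $g-1$. By Lemma \ref{COVER}a), $Y$ has a double cover of genus $g$, and this has no $K^{\ab}$-points. \qed

\subsection{The proofs of Theorems \ref{OVERQ} and \ref{SOLV}b)}
For Theorem \ref{OVERQ}a), the case $g=1$ follows from Theorem \ref{TORSOR}. Otherwise choose $m \mid g-1$ with $m \nmid w_K$, and choose $E_{/\Q}$ such that the image of $G_K$ on $E[m]$ contains $\SL_2(\Z/m)$. Since $\mu_m \not\subset K$, this image contains a diagonal matrix $\operatorname{diag}(1,c)$ with $c \neq 1$. Chebotarev gives a prime $p \nmid m$ of good reduction such that $K \hookrightarrow \Q_p$, $m \nmid p-1$, and $E(\Q_p)$ has a point of order $m$. By Lemma \ref{TAME} and Proposition \ref{GLOBAL} with $k=\Q$, there is a genus one curve over $\Q$ with a rational divisor of degree $m$ and without $\Q_p^{\ab}$-points. Now apply Lemma \ref{COVER}a).

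For b), note that $G_K$ is not a union of two proper subgroups, so some element moves both $\mu_{\ell_1}$ and $\mu_{\ell_2}$. Hence $K \hookrightarrow \Q_p$ for some $p$ with $\ell_i \nmid p(p-1)$ for $i=1,2$. By Lemma \ref{POLY}a), we may apply Lemma \ref{COVER}b) with $f_i=t^{\ell_i}-p$ and $F=\Q_p^{\ab}$.

For c), choose a prime power $m \mid d$ with $m \nmid 2w_K$. Put $m'=m$ if $m$ is odd and $m'=m/2$ otherwise, so that $m' \nmid w_K$. There is a prime $p \nmid m$ with $K \hookrightarrow \Q_p$ and $m' \nmid p-1$. Then $m/\gcd(m,p-1) \geq 3$. By Lemmas \ref{NORM} and \ref{POLY}a), the ternary form $N_{t^m-p}^{d/m}$ is $\Q_p^{\ab}$-definite, and we approximate it over $\Q$.

Finally, Proposition \ref{DEEP} gives polynomials over $\Q_p$ of degrees $r_1p^{n-1}$ and $r_2p^{n-1}$, for distinct primes $r_1,r_2$, with no root in $k^{(n)}$. Theorem \ref{SOLV}b) follows from Lemma \ref{COVER}b). \qed

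\section{Some final remarks}

\subsection{The remaining cases of Clark's conjecture}
In general the exceptions in Theorem \ref{OVERQ} cannot be removed by any local obstruction.

\begin{prop}\label{LIMIT}
For each $m \geq 3$ there is a number field $K$ such that every variety over $\Q$ with a closed point of degree at most $m$ has points over all completions of $K^{\ab}$.
\end{prop}

\pf There are finitely many extensions of $\Q_p$ of degree at most $m$ with $p \leq m$. By Krasner's lemma there is a Galois number field $K \supset \mu_{m!}$ whose completions contain all of them. This disposes of the places over $p \leq m$, and the infinite places of $K$ are complex. For $p>m$, an extension of $\Q_p$ of degree at most $m$ is tame, so it lies in $\Q_p(\mu_\infty,p^{1/e})$ for some $e \leq m$. But $K(\mu_\infty,p^{1/e}) \subset K^{\ab}$. \qed
\medskip

This applies to plane curves of degree at most $m$, and to curves of genus $g \geq 2$ with $2g-2 \leq m$. So for any single degree or genus, parts (b) and (c) of Clark's conjecture for all $K$ imply a failure of the Hasse principle over some $K^{\ab}$. We know of no such failure, and we leave these cases open.

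\subsection{Higher-dimensional varieties}
Lemmas \ref{NORM} and \ref{POLY}b) with $s=m-1$ give, over every number field and for every prime power $m \geq 3$, a hypersurface of degree $m$ in $\PP^{m-1}$ without abelian points. For $m=4$ these are K3 surfaces, a case missed by the construction in \cite[\S 4.2]{Clark}.

\section*{Appendix: genus three over $p$-adic fields}

\noindent The prime $2$ in Theorem \ref{QUARTIC} is forced.

\begin{thm}
Let $k$ be a finite extension of $\Q_p$. There is a genus $3$ curve over $k$ without abelian points if and only if $p=2$.
\end{thm}

\pf For $p=2$ use Lemmas \ref{NORM} and \ref{POLY}b) with $m=4$. Let $p$ be odd and let $X_{/k}$ have genus $3$. Take its minimal regular model over the integers of $k^{\ur}$, with special fiber $\sum m_iC_i$. A component of multiplicity at most $2$ gives a point over $k^{\ur}(\sqrt\pi) \subset k^{\ab}$, so assume all $m_i \geq 3$.

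We have $\mathcal K \cdot C_i \geq 0$ and $\sum m_i\,\mathcal K \cdot C_i=4$. So one component $C$ has multiplicity $4$ and $\mathcal K \cdot C=1$, and all others are $(-2)$-curves. By adjunction $C^2 \in \{-1,-3\}$, and $C \cong \PP^1$ if $C^2=-3$. Each connected configuration of $(-2)$-curves is the set of simple roots of a root system of type $A$, $D$ or $E$. Intersection with $C$ defines a nonzero dominant weight $\lambda$ of this system. The special fiber meets every component with intersection number zero. Hence the multiplicities in the configuration are the coefficients of $4\lambda$ in the simple roots, and
\[\sum_\lambda(\lambda,\lambda)=-C^2 \in \{1,3\}.\]
In particular $4\lambda$ lies in the root lattice, and all coefficients of $\lambda$ exceed $1/2$.

A minuscule weight of type $A$ or $D$ has a coefficient at most $1/2$, and one of type $E_6$ has order $3$ modulo the root lattice. So a minuscule $\lambda$ is of type $E_7$, with norm $3/2$ and half-integral coefficients. Any other $\lambda$ has $(\lambda,\theta) \geq 2$ for the highest root $\theta$, and so has norm at least $2$. There are thus either two minuscule weights of type $E_7$, or a single weight, of norm $3$ and with $(\lambda,\theta)=2$.

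In the second case $\lambda-\theta$ is a weight of norm $1$. This occurs only in type $D_j$ with $j \geq 3$, where $D_3=A_3$. Up to a diagram automorphism we then have $\lambda=e_1+e_2+e_3$ in the usual coordinates. For $j=3$ this has a coefficient $1/2$. For $j=4$ the multiplicities are $4,8,6,6$, and for $j \geq 5$ they are $4,8,12,\ldots,12,6,6$.

In the $E_7$ case, and in type $D_j$ with $j \geq 5$, the special fiber is a tree of projective lines with even multiplicities. Adjoining $\sqrt\pi$ and normalizing gives a connected \'etale double cover of the model. This is impossible, since the special fiber is simply connected.

In type $D_4$, the component $C$ meets a component of multiplicity $6$ transversally, at a point lying on no other component. Since units are fourth powers in the completed local ring at this point, the model has the formal equation $x^4y^6=\pi$ there. Let $L=k^{\ur}(\sqrt\pi,\mu_{p^c}) \subset k^{\ab}$, with uniformizer $\varpi$. For large $c$ its ramification index is large and even, so it equals $4a+6b$ with $a,b \geq 1$. Then $x=\epsilon\varpi^a$, $y=\varpi^b$ solves the equation for a suitable unit $\epsilon$. So $X$ has a point over the completion of $L$. As $L$ is Henselian and $X$ is smooth, $X(L) \neq \emptyset$. \qed

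\end{document}
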